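# Melonic limits of irreducible representations: vectors and matrices are the only exceptions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which irreducible representations $V$ of compact simple Lie groups $G$ support a melonic limit. Invariant single-field interactions of bounded order that are dominated by melon diagrams exist if and only if $\dim V/\dim G\to\infty$. This excludes the vectors and matrices of the classical groups and nothing else. The result is uniform in the group and in the highest weight, so it covers tensors of fixed or growing rank, spinors, and large representations of a fixed group. We also find the best possible suppression of non-melonic diagrams: it is $\dim G/\dim V$, up to an arbitrarily small power of $\dim V$.

## 1 Introduction

Three kinds of large $N$ limit are in common use [1]. Vector models are dominated by chains of bubbles, matrix models by planar graphs, and tensor models by melons [2, 3, 4]. The melonic limit is summable but nontrivial, and it reproduces the diagrams of the SYK model without disorder [5].

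The first melonic tensor models had a separate symmetry group for each index. Klebanov and Tarnopolsky proposed that a single $\mathrm O(N)$ is enough for a symmetric traceless tensor [6]. After Gurau's treatment of models with two symmetric tensors [7], melonic dominance was proved for irreducible tensors of rank three [8, 9, 10]. Carrozza and Harribey proved it in rank five [11], and suggested that it is a universal property of irreducible tensors.

A second source of melons looks quite different. In the model of Amit and Roginsky [12], the group is $\mathrm{SO}(3)$ and the spin is large. The evidence for melonic dominance there is discussed in [13, 14]. Deterministic couplings built from hypergraphs are studied in [15].

These examples raise a general question: which symmetries are compatible with a melonic limit? We answer it for all irreducible representations of all compact simple Lie groups. The deciding quantity is $\dim G/\dim V$. It diverges for vectors, is of order one for matrices, and tends to zero in every other case. Melonic interactions exist exactly when it tends to zero.

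Our statements concern Feynman amplitudes. The interactions are constructed for the purpose, and their order, though bounded, is large. We make no claim about the particular simplex and $3j$ vertices of [11, 12].

### 1.1 Outline of the results

Theorem 1 gives a lower bound on non-melonic amplitudes for every interaction. Theorem 2 shows that this bound is essentially attained.

**Graph bounds.** The lower bound is a Ward identity, in the spirit of the approximate Eastin–Knill theorems for covariant codes [16]. For the upper bound, we read a Feynman graph as a product of operators, as Mingo and Speicher did for graphs of matrices [17]. Together with Schur's lemma, used as in [8, 11], this reduces the problem to finding one highly entangled symmetric invariant tensor.

**Fixed group or fixed rank.** For a fixed group, a random invariant works. Entanglement of random invariants of $\mathrm{SU}(2)$ and $\mathrm{SU}(d)$ was studied in [18]. For tensors of fixed rank, we contract indices along a graph with many reflection symmetries.

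**Growing group and growing rank.** This is the main case. We embed $V$ in a slightly larger tensor product and construct an entangled invariant state for each factor. Reflection positivity [19] ensures that their product survives the projection back to $V$. Related inequalities for graph invariants appear in [20, 21]. A last step makes the tensor symmetric.

**Plan of the paper.** Section 2 states the results and Section 3 proves the graph bounds. Section 4 treats a fixed group and a fixed rank. Sections 5 and 6 treat the remaining case, using dimension estimates proved in Appendix A.

## 2 The models and the main results

Let a compact Lie group $G$ act orthogonally and irreducibly on a real vector space $V$ of dimension $n$. The complexification $V_{\mathbb C}$ is irreducible or a sum of two conjugate irreducibles, so complex fields are included.

An *interaction of order $q\ge4$* is a $G$-invariant tensor $T\in\mathrm{Sym}^qV$ whose Euclidean norm satisfies $|T|^2=n$. The action is
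$$S(\phi)=\tfrac12|\phi|^2-\frac{\xi}{q\sqrt{(q-1)!}}\,T(\phi,\dots,\phi).$$
A vacuum graph $\mathcal G$ is a connected $q$-regular multigraph, with loops allowed. Its amplitude $\mathcal A(\mathcal G)$ is obtained by placing $T$ at each vertex and contracting along the edges.

Let $\Theta$ be the graph with two vertices joined by $q$ edges. To *glue* two graphs, cut an edge in each and join the two pairs of loose ends. The *melonic* graphs are those obtained from copies of $\Theta$ by gluing. This is the usual family generated by melon insertions [3].

By Schur's lemma, the two-point melon is the identity, so melonic graphs have amplitude $n$. We measure all other graphs at once by
$$\Delta(T)=\sup_{\mathcal G\text{ not melonic}}\frac{|\mathcal A(\mathcal G)|}{n}.$$
If $\Delta(T)\to0$ at fixed $q$, then $n^{-1}\langle|\phi|^2\rangle$ converges, order by order in $\xi$, to the power series solving $X=1+\xi^2X^q$.

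The classical groups are $\mathrm{SU}(N)$, $\mathrm{Spin}(N)$ and $\mathrm{Sp}(N)$, with $N$ even in the last case. Each acts on $W=\mathbb C^N$. We call $V$ a *vector* if $V_{\mathbb C}$ contains $W$. We call it a *matrix* if $V_{\mathbb C}$ has a constituent in $W\otimes W$ or $W\otimes\overline W$.

### 2.1 Main theorems

**Theorem 1.** *If the Lie algebra of $G$ acts faithfully on $V$, every interaction of order $q$ satisfies*
$$\Delta(T)\ge\frac{1}{(q-1)^2}\,\frac{\dim G}{n}.$$

*Proof.* See Section 3.1. ∎

**Theorem 2.** *For every $\varepsilon>0$ there are $q_0$ and $n_0$ with the following property. Let $G$ be a compact connected simple Lie group. Let $V$ be an irreducible representation of dimension $n\ge n_0$ that is neither a vector nor a matrix. Then $\dim G\le n^{2/3+\varepsilon}$, and there is an interaction of even order at most $q_0$ with*
$$\Delta(T)\le n^{\varepsilon}\,\frac{\dim G}{n}.$$

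**Corollary.** *For a sequence of irreducible representations of compact connected simple Lie groups with $n\to\infty$, the following are equivalent:*

1. *there are interactions of bounded order with $\Delta(T)\to0$;*
2. *$\dim G/n\to0$;*
3. *only finitely many terms are vectors or matrices.*

*In that case $\Delta(T)\le n^{-1/4}$ can be achieved for large $n$, with the order bounded by an absolute constant.*

The corollary follows from the two theorems, since $n=O(\dim G)$ for vectors and matrices.

We use the following conventions for classical groups. Let $V_\lambda$ be an irreducible constituent of $V_{\mathbb C}$, and write its highest weight as $\lambda_1\ge\dots\ge\lambda_N$. Put $\ell=\lfloor N/2\rfloor$.

- For $\mathrm{SU}(N)$, normalize by $\lambda_{\ell+1}=0$ and set $r=\sum_i|\lambda_i|$.
- Otherwise, extend the usual coordinates $\lambda_1\ge\dots\ge\lambda_\ell\ge0$ by $\lambda_{N+1-i}=-\lambda_i$, and set $r=\sum_{i\le\ell}\lambda_i$. For $\mathrm{Spin}(2\ell)$, an outer automorphism lets us assume $\lambda_\ell\geq 0$.

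We call $r$ the *rank* of $V$. For a tensor it is the number of indices.

*Proof of Theorem 2.* Suppose the theorem fails for some $\varepsilon$. For each $i$, choose a counterexample with $q_0=n_0=i$. Pass to simply connected covers. Along a subsequence, one of three cases holds:

- $G$ is fixed;
- $G$ is classical, $N\to\infty$, and $r\ge3$ is fixed;
- $G$ is classical, $N\to\infty$, and $r\to\infty$.

Propositions 2, 3 and 6 give, along a further subsequence, interactions of one fixed order with the required bound. They also give $n\asymp N^r$ in the second case and $\dim G=n^{o(1)}$ in the third. This is a contradiction. ∎

From Section 4 on we work along such sequences and drop the index. Constants may depend on parameters that stay fixed along the sequence.

## 3 Bounds on Feynman amplitudes

For a tensor $T$ and a subset $S$ of its legs, let $\|T\|_S$ be the operator norm of $T$ as a map from $S$ to $S^c$. It equals $\|T\|_{S^c}$. It does not increase when an operator of norm at most one acts on a single leg. If $|T|=1$, then $\|T\|_S^2$ is the norm of the reduced density matrix on $S$.

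Let $P_S=\int_G g^{\otimes S}\,dg$ be the projector onto singlets in the channel $S$. For invariant $T$ we have $P_ST=P_{S^c}T$. For symmetric $T$ we write $\|T\|_a$ and $P_a$, where $a=|S|$. An interaction has $\|T\|_0=\sqrt n$ and $\|T\|_1=1$.

### 3.1 The lower bound

*Proof of Theorem 1.* Let $\Omega$ be the reduced density matrix of $T/\sqrt n$ on two legs. Consider the four-cycle with edge multiplicities $2,q-2,2,q-2$. Its amplitude is $n^2\operatorname{tr}\Omega^2$. It has no two-edge cut, so it is not melonic.

Put $D=\dim G$. Let $X_1,\dots,X_D$ be a basis of the Lie algebra that is orthonormal for the Hilbert–Schmidt product on $V$. Schur's lemma gives $\sum_\alpha X_\alpha^2=-D/n$.

Invariance says that $\sum_{x=1}^qX_\alpha^{(x)}T=0$. Apply $X^{(1)}_\alpha$, pair with $T$, and sum over $\alpha$. With $Y=\sum_\alpha X_\alpha\otimes X_\alpha$, this gives
$$(q-1)\operatorname{tr}(\Omega Y)=D/n.$$
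Since $\operatorname{tr}Y^2=D$, the Cauchy–Schwarz inequality gives $n^2\operatorname{tr}\Omega^2\ge D/(q-1)^2$. ∎

### 3.2 A criterion for melonic dominance

**Proposition 1.** *Let $T$ be an interaction of even order $q\ge6$. Then $\Delta(T)\le\eta$ in each of the following cases.*

*(a) We have $\eta\le1$, $P_aT=0$ for $0<a<q$, $\|T\|_a^2\le\eta$ for $2\le a\le q-2$, and $\|T\|_{q/2}\le\eta$.*

*(b) We have $\eta=n^{\delta-1}$ with $0<\delta\le\frac12$, $P_2T=P_4T=0$, and*
$$\|T\|_a^2\le n^{1+\delta-\min(a,q-a,3)}\qquad(2\le a\le q-2).$$

*Proof.* The norm bounds in (a) also hold in case (b).

Every equivariant map $z$ of $V$ is a multiple of an orthogonal map, because $z^{\mathsf T}z$ is scalar. We allow each edge to carry an equivariant orthogonal map. For such decorated graphs we prove, by induction on the number of vertices, that $|\mathcal A|\le n$ always and that $|\mathcal A|\le n\eta$ if the graph is not melonic.

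*Orderings.* Order the vertices of a loopless network and direct each edge forwards. The network is then a composition of operators, so its norm is at most $\prod_v\|T\|_{\mathrm{in}(v)}$.

Call an ordering *good* if every vertex other than the first and last has both an earlier and a later neighbour. In a 2-connected graph, any two adjacent vertices are the first and last vertices of some good ordering [22]. Call $v$ *central* if $2\le\mathrm{in}(v)\le q-2$.

Passing a vertex changes the number of open edges by
$$q-2\,\mathrm{in}(v)\equiv2-2\,\mathrm{in}(v)\pmod{q-2}.\tag{1}$$
This is zero modulo $q-2$ when $\mathrm{in}(v)$ is $1$ or $q-1$.

*Two-edge cuts.* Suppose $\mathcal G$ is glued from $\mathcal G_1$ and $\mathcal G_2$. The two sides define equivariant maps $z_1,z_2$, and $|\mathcal A|\le n\|z_1\|\|z_2\|$. The number $n\|z_i\|$ is an amplitude of $\mathcal G_i$ with a suitable decoration. If $\mathcal G$ is not melonic, one of the $\mathcal G_i$ is not melonic, and the induction applies.

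From now on there is no two-edge cut. Loops give zero because $P_2T=0$, so assume there are none.

*Graphs without a cut vertex.* For $\Theta$ we have $|\mathcal A|\le|T|^2=n$. In any other such graph, edge multiplicities are at most $q-2$. We claim that some good ordering has a central vertex.

Suppose first that $u,w$ are joined by $q-2$ edges. Four edges leave this pair, and every cut has at least four edges, so the rest of the graph is connected. Contract the pair and take a good ordering that starts there. Then expand it as $u,w$. The vertex $w$ is central.

Suppose next that all multiplicities are at most $q-3$. Take a good ordering, and let $w$ be the first vertex with $\mathrm{in}(w)\ge2$. It is not the last vertex, since its predecessor would then send it $q-1$ edges. If $w$ is not central, it has at least two earlier neighbours. The last of these, $u$, has $\mathrm{in}(u)=1$. Moving $w$ just before $u$ gives a good ordering in which $u$ is central. This proves the claim.

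By (1), either there are two central vertices, or the only one has $\mathrm{in}(v)=q/2$. The first and last vertices contribute $\sqrt n$ each, so $|\mathcal A|\le n\eta$.

*Graphs with a cut vertex.* Decompose the graph into 2-connected blocks, and consider a leaf of the block tree. Let $v$ be its attaching vertex. The other vertices of the block contract to an invariant $B\in V^{\otimes a}$, where $2\le a\le q-2$. The amplitude vanishes if $P_aT=0$. This settles (a). In (b), we may assume $a\notin\{2,4,q-2\}$.

Take a good ordering of the block that ends at $v$. By (1), the vertices before $v$ include either two central vertices or one with in-degree between $3$ and $q-3$. Hence $|B|\le\sqrt n\,\eta\le1$.

Let $B_1,\dots,B_l$, with $l\ge2$, be the tensors of all the leaves. Remove the interiors of these leaves. Add a vertex carrying $B_1$ and a vertex carrying $B_2\otimes\dots\otimes B_l$. With an auxiliary edge between the two new vertices, the graph is 2-connected. A good ordering from one to the other gives
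$$|\mathcal A|\le\prod_i|B_i|\le n\eta^2\le n\eta.\qquad∎$$

## 4 Fixed group and fixed rank

### 4.1 Random invariant tensors

We write $\Omega_S$ for the marginal of a density matrix $\Omega$ on the legs $S$.

**Lemma 1.** *Let $\Omega$ be a density matrix on $V_{\mathbb C}^{\otimes q}$. Its range contains a unit vector $T$ such that, for all $S$,*
$$\|T\|_S^2\le C_q\log n\,\max(\|\Omega_S\|,\|\Omega_{S^c}\|).$$
*If $\Omega$ is real, $T$ can be taken real.*

*Proof.* For independent real standard Gaussians $\gamma_i$ and $d_1\times d_2$ matrices $M_i$, one has [23]
$$\mathbb E\Big\|\sum\gamma_iM_i\Big\|^2\le2\big(1+\log(d_1+d_2)\big)\max\Big(\Big\|\sum M_iM_i^*\Big\|,\Big\|\sum M_i^*M_i\Big\|\Big).$$
Write $\Omega=\sum v_iv_i^*$ and $T=\sum\gamma_iv_i$. For the cut $S$, the maximum above is $\max(\|\Omega_S\|,\|\Omega_{S^c}\|)$. Divide by it, sum over $S$, and compare with $\mathbb E|T|^2=1$. ∎

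Let $\chi$ be the character of a unitary representation $U$, and let $q=2k$. Then $\|\chi\|_q^q=\int|\chi|^q$ is the dimension of the invariants in $U^{\otimes k}\otimes\overline U^{\otimes k}$. Let $\Omega^U$ be the normalized projector onto them. Writing the projector as an integral over $G$ and using Hölder's inequality gives
$$\|\Omega^U_S\|\le\|\chi\|_q^{-q}\int|\chi|^{q-|S|}\le\|\chi\|_q^{-|S|}.\tag{2}$$

The same dimension is the sum of the squared multiplicities in $U^{\otimes k}$. By Cauchy–Schwarz,
$$\|\chi\|_q^q\ge(\dim U)^q\Big/\sum_{E\subset U^{\otimes k}}(\dim E)^2,\tag{3}$$
where $E$ runs over the distinct irreducible constituents.

**Proposition 2.** *Let $G$ be a fixed simple group and let $\varepsilon>0$. For some even $q$ and all large $n$, there is an interaction of order $q$ with $\Delta(T)\le n^{\varepsilon-1}$.*

*Proof.* Take $U=V_{\mathbb C}$. The highest weights in $U^{\otimes k}$ have size $O(kn)$. By Weyl's dimension formula, the sum in (3) is at most $(Ckn)^{\dim G}$. Given a small $\delta>0$, we can therefore fix an even $q\ge8$ such that $x:=\|\chi\|_q\ge n^{1-\delta}$.

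The space of symmetric invariants has dimension
$$\frac1{q!}\sum_{\pi\in S_q}\int\prod_{\text{cycles }c\text{ of }\pi}\chi(g^{|c|})\,dg.$$
A permutation moving $b$ points contributes an integral of modulus at most $n^{b/2}x^{q-b}$. The dimension is thus $(1+o(1))x^q/q!$.

We have $\int\chi^2\le4$ and $\int\chi^4\le4n^2$. So the equations $P_2T=P_4T=0$ impose at most $4x^{q-2}+4n^2x^{q-4}=o(x^q)$ conditions. The normalized projector onto the symmetric invariant solutions is therefore at most $2q!\,\Omega^U$.

Lemma 1 and (2) give a real unit solution with $\|T\|_a^2\le C\log n\;x^{-\min(a,q-a)}$. After rescaling, Proposition 1(b) applies with $4\delta$ in place of $\delta$. ∎

### 4.2 Removing singlet channels

From now on $G$ is classical and $N\to\infty$. We will use random Cartan elements
$$H=\sum_ic_i\alpha_i^\vee,\qquad c_i\text{ independent and uniform in }\{1,\dots,M\},\tag{4}$$
where the $\alpha_i^\vee$ are the simple coroots. A nonzero weight vanishes on $H$ with probability at most $1/M$. The eigenvalues of $H$ on $V_{\mathbb C}$ are integers of modulus at most $3Mr$.

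**Lemma 2.** *Let $T$ be a real symmetric invariant of fixed order $q$. Suppose $|P_aT|=o(|T|)$ for all $a$ in a set $I$. Then there is a real symmetric invariant $T'$ with $P_aT'=0$ for $a\in I$, with $|T'|\ge|T|/2$, and with $\|T'\|_a\le(Cr)^q\|T\|_a$ for all $a$.*

*Proof.* In a nontrivial irreducible representation, the zero weight space occupies a fraction at most $1/(N-2)$. Indeed, the simple raising operators inject it into the sum of the weight spaces of the simple roots. Moreover, each Weyl orbit of roots has at least $N-2$ times as many elements as it contains simple roots.

The marginals of $T$ commute with $G$. Measure $H$ on every leg of $T/|T|$, with $M=2^{q+2}$. If $|S|\in I$, the outcomes on $S$ sum to zero with probability at most $1/M+o(1)$, on average over $H$.

Let $\Pi$ project onto the outcomes for which none of these sums vanishes. For some $H$ we have $|\Pi T|^2\ge|T|^2/2$. Set
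$$T'=\int g^{\otimes q}\,\Pi T\,dg.$$
This tensor is real, symmetric and invariant. The identity $\langle T,T'\rangle=|\Pi T|^2$ gives the bound on $|T'|$. The projector $\Pi$ is a sum of at most $(6Mr+1)^q$ products of one-leg projectors, which gives the bound on $\|T'\|_a$. Finally, $P_ST'=P_{S^c}P_S\Pi T=0$ when $|S|\in I$. ∎

### 4.3 Reflection positivity

Label $q=2^m$ legs by the sites of the hypercube $\{0,1\}^m$. For $|S|\le q/2$, the edge boundary satisfies [24]
$$|\partial S|\ge|S|\,(m-\log_2|S|).\tag{5}$$
The right side is concave in $|S|$.

Given a unitary representation $F$, put $F$ on even sites and $\overline F$ on odd sites. Each coordinate reflection identifies the total space with $\mathcal H\otimes\overline{\mathcal H}$, where $\mathcal H$ belongs to a half-cube.

A density matrix $\Omega$ is *reflection positive* if $\operatorname{tr}\Omega(X\otimes\overline X)\ge0$ for all operators $X$ and all $m$ directions. A pure state has this property if, in each direction, its vector is a multiple of a sum $\sum v\otimes\bar v$.

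We call $\Omega$ *admissible* if it is reflection positive, is supported on invariant vectors, and has maximally mixed one-site marginals. We write
$$e(S)=-\log\|\Omega_S\|.$$
A tensor product of positive semidefinite forms is positive semidefinite. Hence admissible states for $F$ and $F'$ multiply to an admissible state for $F\otimes F'$, and their functions $e$ add.

There are two immediate examples.

- For irreducible $U$, the state $\Omega^U$ is admissible. Indeed, $\operatorname{tr}\Omega^U(X\otimes\overline X)$ is proportional to $\int|\operatorname{tr}_{\mathcal H}(Xg)|^2dg$.
- For $F=A_1\otimes\dots\otimes A_m$, put the maximally entangled vector of $A_i\otimes\overline{A_i}$ on every edge of direction $i$. This *strand state* is admissible. Each edge of $\partial S$ in direction $i$ contributes $\log\dim A_i$ to $e(S)$.

**Lemma 3.** *Let $\Omega$ be reflection positive, and let a projector $R$ on $F$ have probability $p$ at the site $0$. Apply $R$ at every even site and $\overline R$ at every odd site. This succeeds with probability at least $p^q$. The conditioned state $\Omega'$ is reflection positive, and*
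$$\|\Omega'_S\|\le p^{-q}\|R_S\Omega_SR_S\|,$$
*where $R_S$ is the product of the projectors on $S$.*

*Proof.* Cauchy–Schwarz gives $|\operatorname{tr}\Omega(X\otimes1)|^2\le\operatorname{tr}\Omega(X\otimes\overline X)$. Apply this once in each direction to obtain the bound $p^q$. Replacing $X$ by its compression shows that $\Omega'$ is reflection positive. Projecting on $S^c$ can only decrease the unnormalized marginal on $S$, which gives the last bound. ∎

### 4.4 Tensors of fixed rank

**Proposition 3.** *For fixed $r\ge3$ and $N\to\infty$, we have $n\asymp N^r$, and there is an interaction of fixed even order with $\Delta(T)=O(N^{2-r})$.*

*Proof.* We have $V_\lambda\subset A_1\otimes\dots\otimes A_r$ with each $A_i\in\{W,\overline W\}$. Weyl's formula gives $n\asymp N^r$; see Lemma 6(b). Let $\iota$ be an equivariant partial isometry from this product onto $V_\lambda\subset V_{\mathbb C}$.

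Suppose first that $r\ge4$, and take $m=r$. By (5),
$$|\partial S|\ge2r-2\quad(2\le|S|\le q-2),\qquad|\partial S|\ge3r-4\quad(|S|=q/2).\tag{6}$$
Let $\Psi$ be the unit vector of the strand state. Apply $\iota$ at even sites and $\bar\iota$ at odd sites, and call the result $T_0$. Lemma 3 gives $|T_0|\ge c>0$. Also $\|T_0\|_S^2\le N^{-|\partial S|}$.

Let $T$ be the symmetrization of $T_0$. It is real, because a reflection sends $T_0$ to $\overline{T_0}$. Its squared norm is the average of $\langle T_0,\pi T_0\rangle$ over all permutations $\pi$ of the sites.

If $\pi$ is not a graph automorphism, there is an edge $S$ whose preimage is not an edge. Across $S$, the tensor $T_0$ has matrix rank at most $N^{2r-2}$, hence trace norm at most $N^{r-1}$. The tensor $\pi T_0$ has operator norm at most $N^{-r}$. So the overlap has modulus at most $1/N$.

If $\pi$ is an automorphism, it permutes the edge directions. The overlap is then a closed network on the same graph, with one tensor at all even sites and its conjugate at all odd sites. Cutting along a reflection shows that it is a squared norm, hence nonnegative. It follows that $|T|\ge c'>0$.

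In $\Psi$, each edge independently carries one of $N$ distinct weights. The total weight on a nonempty proper subset $S$ therefore vanishes with probability at most $1/N$. So $|P_aT|=o(1)$ for $0<a<q$. Apply Lemma 2 to all these $a$ and rescale. By (6), Proposition 1(a) holds with $\eta=CN^{2-r}$.

For $r=3$, replace the cube by the Cayley graph of $S_4$ for its three simple reflections. This is the truncated octahedron, and the direction of an edge is its generator. Its automorphisms permute the directions. Its cuts with at most four edges separate a vertex, an edge or a square, so (6) holds.

Left multiplication by a simple reflection $s$ exchanges $\{w:sw>w\}$ with its complement. The edges between these halves join mirror images, so $\Psi$ is reflection positive. The Cauchy–Schwarz step of Lemma 3 passes from a lower Bruhat interval $I$ to $I\cup sI$, as in [20]. Six steps reach the whole group, giving $|T_0|\ge c$. The rest of the proof is unchanged. ∎

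## 5 Entangled invariant states

In this section and the next, $N\to\infty$ and $r\to\infty$.

### 5.1 Approximate factorization

An *elementary factor of size $t$* is $\mathrm{Sym}^tW$, or $\Lambda^tW$ with $t\le N/2$, or the conjugate of one of these. We also count spin and half-spin representations as elementary factors.

**Proposition 4.** *Along a subsequence, $\log(Nr)=o(\log n)$, and there are embeddings*
$$V_\lambda\subset F=U\otimes F_1\otimes\dots\otimes F_l$$
*with the following properties.*

1. *$\log\dim F=(1+o(1))\log n$.*
2. *The $F_b$ are elementary, and $l\log N=o(\log n)$.*
3. *$U$ is irreducible. For every $\delta>0$ and every sufficiently large fixed even $q$, its character eventually satisfies $\log\|\chi\|_q\ge\log\dim U-\delta\log n$.*

*Proof.* See Appendix A. ∎

### 5.2 States for the dense factors

Put $\sigma(S)=\min(|S|,|S^c|,6)$.

**Lemma 4.** *Fix $\beta,\delta\in(0,\frac12)$. Let $m$ be odd and sufficiently large, and then let $N$ be sufficiently large. Suppose $F$ is a spinor or an elementary factor of size $t\ge\beta N$. Then $F$ has an admissible state with*
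$$e(S)\ge(\sigma(S)-\delta)\log\dim F\qquad\text{for all }S.$$

*Proof.* We construct a Gaussian vector and project each site onto $F$. Write $f=t/N$ for the filling.

*Symmetric powers.* Let $A$ be the adjacency matrix of the hypercube, and put $O=\operatorname{sgn}A$. Since $m$ is odd, $O$ is symmetric and orthogonal. It joins only sites of opposite parity.

With respect to two half-cubes, the diagonal blocks of $O$ are equal. If $A'$ is the adjacency matrix of a half-cube, the off-diagonal block is
$$\tfrac12\big(\operatorname{sgn}(A'+1)-\operatorname{sgn}(A'-1)\big).$$
This is the projector onto $\ker A'$. Its diagonal entries are $\theta_m=2^{1-m}\binom{m-1}{(m-1)/2}$. Consequently $|O_{xy}|\le\theta_m$, with equality on edges. Note that $\theta_m\to0$ and $\theta_m^2\ge1/(2m)$.

With bosonic creation operators and $z^2=f/(1+f)$, set
$$\Psi=\exp\Big(\frac z2\sum_{x,y}\sum_{k=1}^NO_{xy}\,a^\dagger_{x,k}a^\dagger_{y,k}\Big)|0\rangle.$$
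This vector is $\mathrm U(N)$-invariant. The off-diagonal block is positive semidefinite, so expanding its exponential writes $\Psi$ as $\sum v\otimes\bar v$. Thus $\Psi$ is reflection positive. We project each site onto particle number $t$.

*Exterior powers.* We use the flux $\pi$ configuration, as in Lieb's fermionic reflection positivity [25]. Put $s_i(x)=(-1)^{x_1+\dots+x_{i-1}}$. Now let $O$ be the antisymmetric matrix supported on edges with
$$O_{x,x+e_i}=s_i(x)/\sqrt m\qquad(x_i=0).$$
Its $m$ directional components anticommute, so $O$ is orthogonal. Define $\Psi$ by the same formula, with anticommuting generators $c_{x,k}$ and $z^2=f/(1-f)$.

Fix a direction $i$. Let $\vartheta$ be the antilinear map that reverses products and sends $c_{x,k}$ to $s_i(x)c_{x+e_i,k}$ when $x_i=0$. For $j\ne i$,
$$s_i(x)\,s_i(x+e_j)\,s_j(x)\,s_j(x+e_i)=-1.$$
So $\vartheta$ maps the part $Q$ of the exponent inside the first half-cube to the part inside the second. Expanding the remaining terms over monomials $c_I$ of the first half gives
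$$\Psi=\sum_I(z/\sqrt m)^{|I|}\,v_I\,\vartheta(v_I),\qquad v_I=e^Qc_I.$$
This is reflection positivity, and the proof of Lemma 3 applies to projectors onto degrees.

We project each site onto degree $t$. Once all parities are fixed, reordering sites costs only an overall sign. The result is therefore a reflection positive vector in the ordinary tensor product. At odd sites, the reversed monomials serve as the conjugate basis.

*Spinors.* Use the fermionic vector with $f=\frac12$ and with $N$ replaced by $N'=\lceil N/2\rceil$. Project each site onto a fixed parity, which gives the required spinor of $\mathrm{Spin}(N)\subset\mathrm{Spin}(2N')$.

Here $z=1$, so $\Psi$ is the kernel of the second quantization of a real orthogonal map from even to odd sites. That operator intertwines the sums $\sum_xc_{x,k}c_{x,k'}$, their adjoints and their commutators, taken over even and odd sites respectively. These span $\mathfrak{so}(2N')_{\mathbb C}$, so the state is invariant. Below, read $N'$ for $N$ in this case.

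*The projection.* Let $\omega$ be the normalized state for a single value of $k$. Its one-site entropy $h$ is
$$(1+f)\log(1+f)-f\log f\qquad\text{or}\qquad-(1-f)\log(1-f)-f\log f,$$
for bosons and fermions respectively. On $F$, the one-site marginal of $\omega^{\otimes N}$ is the scalar $e^{-Nh}$.

The projection therefore succeeds at one site with probability $p=e^{-Nh}\dim F\le1$. The standard binomial estimate gives $p\ge(N+t+1)^{-2}$, and $p=\frac12$ for spinors. So $\log(1/p)=o(Nh)$, uniformly in $f\ge\beta$.

The projected state is pure. Its one-site marginals are maximally mixed by Schur's lemma, applied to $\mathrm U(N)$ or to the spin group. By Lemma 3, it suffices to prove
$$\|R_S\,\omega_S^{\otimes N}R_S\|\le e^{-(\sigma(S)-\delta/2)Nh}\qquad(1\le|S|\le q/2).\tag{7}$$

*The marginals.* Take upper signs for bosons and lower signs for fermions. The state $\omega$ has $\langle a_x^\dagger a_y\rangle=f\delta_{xy}$ and, up to an overall sign, $\langle a_xa_y\rangle=\sqrt{f(1\pm f)}\,O_{xy}$.

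Let $o_j$ be the singular values of the $S\times S$ block of $O$. A real orthogonal change of modes puts this block in normal form. A Bogoliubov transformation then turns $\omega_S$ into a product of thermal modes. Their occupations $\nu_j$ satisfy
$$\nu_j(1\pm\nu_j)=f(1\pm f)(1-o_j^2),$$
with $\nu_j\le\frac12$ for fermions. Put
$$\kappa(S)=\sum_j(1-o_j^2)=\sum_{x\in S,\,y\notin S}O_{xy}^2\ge\frac{|\partial S|}{2m}.$$

For bosons, $1+\nu_j\ge1+f(1-o_j^2)\ge(1+f)^{1-o_j^2}$. For fermions, $\nu_j\ge f(1-f)(1-o_j^2)$. Hence, in the two cases,
$$\|\omega_S\|\le(1+f)^{-\kappa(S)},\qquad\|\omega_S\|\le e^{-f(1-f)\kappa(S)}.\tag{8}$$
Both bounds are at most $e^{-c_\beta h\kappa(S)}$. By (5), there is $s_0=s_0(\beta)$ such that (7) holds whenever $|S|>s_0$ and $m$ is large.

*Small sets.* Suppose $|S|\le s_0$. Then all $o_j$ tend to zero as $m\to\infty$. Let $\gamma>0$ be small.

For fermions, $\omega_S$ converges to a product state, uniformly for $f\in[\beta,\frac12]$. That product state is bounded below, so $\omega_S$ is eventually at most $e^\gamma$ times it. The left side of (7) is then at most $e^{N\gamma-|S|Nh}$, which is enough.

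For bosons, $h\le1+\log(1+f)$. So (8) proves (7) when $f$ exceeds some $f_1(\delta)$.

It remains to treat bosons with $\beta\le f\le f_1$. After the orthogonal change of modes, $\omega_S$ is a product of one-mode states $\omega_o$ with $|o|$ small. This change preserves the total particle number $\hat n$. The state $\omega_o$ is a marginal of the two-mode Gaussian vector with matrix
$$z\begin{pmatrix}o&\sqrt{1-o^2}\\ \sqrt{1-o^2}&-o\end{pmatrix}.$$

Put $\tau=e^{-\gamma}z^{-2}$. Applying $\tau^{\hat n/2}$ to the first mode multiplies the first row and column by $\sqrt\tau$. At $o=0$ the new matrix has norm $e^{-\gamma/2}<1$. The new vector therefore depends continuously on $(f,o)$ near $o=0$. By compactness, for small $|o|$,
$$\|\tau^{\hat n/2}\omega_o\tau^{\hat n/2}\|\le\frac{e^\gamma}{1+f}.$$
On the range of $R_S$ the particle number is $|S|fN$. The left side of (7) is thus at most $e^{-|S|N(h-\gamma(1+f))}$. Taking $\gamma$ small proves (7). ∎

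### 5.3 Combining the factors

**Proposition 5.** *Fix $\delta\in(0,1)$. Along a subsequence, there are a fixed $q=2^m\ge16$ and invariant unit tensors $T_0\in V_{\mathbb C}^{\otimes q}$ with*
$$\|T_0\|_S^2\le n^{\delta-\sigma(S)}\qquad\text{for all }S.$$

*Proof.* Put $\delta'=\delta/15$ and use Proposition 4. Pass to a subsequence along which, for every rational $\beta>0$,
$$\frac1{\log n}\sum_{F_b\text{ of size}<\beta N}\log\dim F_b\longrightarrow w(\beta).$$
The function $w$ is monotone. Make three choices, in this order.

- Choose a small rational $\beta$ with $w(\beta)-w(0^+)<\delta'$.
- Choose an odd $m$ large enough for Lemma 4 and Proposition 4(3), both with $\delta'$. By (5), we may also require $|\partial S|/m\ge\sigma(S)-\delta'$ for all $S$.
- Choose a rational $\beta'<\beta$ with $\log(2m+2)\le(\delta'/q)\log(1/\beta')$.

Consider a factor of size $t<\beta'N$. Embed it in a product of $m$ factors of the same kind and of size $\lfloor t/m\rfloor$, together with a remainder of size less than $m$. This multiplies the dimension by at most $(2m+2)^t$. The original dimension is at least $(1/\beta')^t$. After doing this for all such factors, we obtain $F'\supset F$ with
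$$\log\dim F'\le(1+\delta'/q+o(1))\log n.\tag{9}$$

We build an admissible state for $F'$ as a product of four kinds of states.

- For $U$, take $\Omega^U$. By (2), it has $e(S)\ge\sigma(S)\log\dim U-6\delta'\log n$.
- For spinors and factors of size at least $\beta N$, use Lemma 4.
- For each product of $m$ equal factors, use the strand state.
- For the remainders and the factors of size in $[\beta'N,\beta N)$, use the strand state with everything in direction one. Here we use only $e(S)\ge0$.

The last group has total logarithmic dimension at most $(\delta'+o(1))\log n$, by the choice of $\beta$ and Proposition 4(2). The product state therefore satisfies
$$e(S)\ge(\sigma(S)-13\delta'-o(1))\log n.$$

Now project every site onto $V_\lambda$ or its conjugate. At one site this has probability $\dim V_\lambda/\dim F'$. By Lemma 3 and (9), the projection lowers $e(S)$ by at most $(\delta'+o(1))\log n$. Lemma 1 gives $T_0$. ∎

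## 6 Symmetrization

The symmetrization of $T_0$ might vanish. We first prevent this by acting with a few Lie algebra elements. We then restore invariance using two copies of the tensor. Let $\Sigma$ be the projector onto $\mathrm{Sym}^jV_{\mathbb C}$.

**Lemma 5.** *Fix $j$ and suppose $r>4j$. Let $\psi\in V_{\mathbb C}^{\otimes j}\otimes\mathcal R$ be a unit vector, where $\mathcal R$ is any Hilbert space. Then there is $K=K_1\otimes\dots\otimes K_j$ with*
$$|\Sigma K\psi|\ge(Nr)^{-C_j}.$$
*Each $K_x$ has norm at most one and is a multiple of a product of at most $2j$ elements of $\mathfrak g_{\mathbb C}$.*

*Proof.* The operators used below have norm at most $(Nr)^{C_j}$, so we may normalize them at the end.

*Making the weights distinct.* Let $\rho$ be the Weyl vector and $E_\alpha$ the normalized root vectors. Suppose $v$ has weight $\mu\ne\lambda$ on a leg $V_\lambda$. The Casimir identity gives
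$$\sum_{\alpha>0}|E_\alpha v|^2=\tfrac12\big(|\lambda+\rho|^2-|\mu+\rho|^2\big)|v|^2\ge\langle\lambda-\mu,\rho\rangle|v|^2\ge\tfrac12|v|^2.$$
So we can raise the weight, losing at most a factor $2N^2$ in squared norm. The same holds for lowering, and for $\overline{V_\lambda}$.

The highest and lowest weights are at $\ell^1$-distance at least $r$, and roots have $\ell^1$-norm at most $2$. So we can take $j$ successive steps in at least one of the two directions. Some weight on this path avoids any $j-1$ prescribed weights.

Decompose $\psi$ according to the summand of $V_{\mathbb C}$ and the weight on each leg. For each component, treat the legs in turn. We obtain a product $K'$, with at most $j$ root vectors per leg, that makes all $j$ weights distinct. It retains a fraction $N^{-C_j}$ of the norm.

There are at most $N^{C_j}$ such products, and each sends different components to orthogonal vectors. So for one of them, the part of $\varphi=K'\psi$ with distinct weights has norm at least $N^{-C_j}$, after enlarging $C_j$.

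By (4) with $M=j^2$, some $H$ has distinct eigenvalues on the $j$ legs for at least half of the squared norm of this part.

*Preventing cancellations.* Write $\varphi=\sum_h\varphi_h$, where $h\in\mathbb Z^j$ lists the eigenvalues of $H$. For $a\in\{0,\dots,j-1\}^j$,
$$\Sigma(H^{a_1}\otimes\dots\otimes H^{a_j})\varphi=\sum_hh_1^{a_1}\cdots h_j^{a_j}\,\Sigma\varphi_h.$$
Terms belonging to different multisets $\{h_1,\dots,h_j\}$ are orthogonal.

Fix a set of $j$ distinct eigenvalues. Lagrange interpolation writes the indicator of any one ordering of this set as a combination of the monomials above. The coefficients are at most $(C_jr)^{j^2}$. For such an ordering, $|\Sigma\varphi_h|^2=|\varphi_h|^2/j!$. Cauchy–Schwarz and summation over the sets give
$$\sum_{h\text{ distinct}}|\varphi_h|^2\le(C_jr)^{2j^2}\sum_a\big|\Sigma(H^{a_1}\otimes\dots\otimes H^{a_j})\varphi\big|^2.$$
One value of $a$ gives the lemma. ∎

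**Proposition 6.** *Let $N,r\to\infty$ and $\varepsilon>0$. Along a subsequence, $\dim G=n^{o(1)}$ and there are interactions of fixed even order with $\Delta(T)\le n^{\varepsilon-1}$.*

*Proof.* By Proposition 4, every fixed power of $Nr$ is $n^{o(1)}$. Take $T_0$ from Proposition 5 with $\delta$ small, and put $j=q-3$. View $T_0$ as an equivariant map $Z:V_{\mathbb C}^{\otimes3}\to V_{\mathbb C}^{\otimes j}$. With $K$ from Lemma 5, define
$$M=\int_Gg\,\Sigma KZZ^*K^*\Sigma\,g^{-1}\,dg.$$
This operator is positive and invariant, and $n^{-o(1)}\le\operatorname{tr}M\le1$.

The operators $gKg^{-1}$ span a space of dimension at most $(1+\dim G)^{2j^2}$. Since $Z$ is equivariant, $M$ has rank at most $n^{3+o(1)}$. Therefore
$$|M|^2\ge n^{-3-o(1)}.\tag{10}$$

Regard $M$ as a tensor with two groups of $j$ legs. Let $\|M\|_{a,b}$ be its norm for a cut that selects $a$ legs of the first group and $b$ of the second. By exchanging the groups and taking complements, we may assume $a\le b$ and $a+b\le j$.

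The tensor $ZZ^*$ consists of $T_0$ and $\overline{T_0}$ joined along three legs. Across such a cut, it is a composition of $\overline{T_0}$ with $b$ inputs and $T_0$ with $a+3$ inputs. The tensor $M$ is an average of its images under one-leg contractions and permutations within each group. Since $j\ge12$, Proposition 5 gives
$$\|M\|_{a,b}^2\le n^{2\delta-3-\min(a,3)-\min(b,3)}.\tag{11}$$

Let $T$ be the symmetrization of $M$ over all $2j$ legs. It is real, because exchanging the groups sends $M$ to $\overline M$. There are three kinds of overlaps $\langle M,\pi M\rangle$.

- If $\pi$ preserves the groups, the overlap is $|M|^2$.
- If $\pi$ exchanges them, it is $\operatorname{tr}(M\overline M)\ge0$.
- Otherwise its modulus is at most $\operatorname{tr}M\cdot\|M\|_{a,j-a}$ for some $0<a<j$. By (11), this is at most $n^{\delta-7/2}$.

By (10), the third kind is negligible, and $|T|^2\ge n^{-3-o(1)}$. With (11) we obtain
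$$\|T\|_a^2\le n^{2\delta+o(1)-\min(a,2j-a,3)}\,|T|^2.$$

The projectors $P_2$ and $P_4$ have ranks at most $4$ and $4n^2$ on their legs. Hence $|P_2T|$ and $|P_4T|$ are $o(|T|)$. Lemma 2 removes these two channels at a cost $n^{o(1)}$. After rescaling, Proposition 1(b) gives $\Delta\le n^{3\delta-1}$. ∎

## 7 Further comments and outlook

The bounds concern only the contraction of internal indices. They therefore hold, diagram by diagram, for scalar field theories in any spacetime dimension.

The proof of Proposition 2 also applies to finite groups, for which the sum in (3) is at most $|G|$. Thus irreducible representations with $n\ge|G|^c$ and $n\to\infty$ have melonic interactions whose order is bounded in terms of $c$.

We have not tried to optimize the order $q_0$. For field theory one would like to know which representations have a melonic interaction of order four or six. Theorem 1 holds for semisimple groups as well, and it is natural to ask whether $\dim G\le n^{1-\varepsilon}$ is sufficient there.

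## Appendix A. Proof of Proposition 4

### A.1 Estimates from Weyl's formula

Write $d_\lambda=\dim V_\lambda$ and
$$s(a,b)=\log\binom{a+b}a=\sum_{j=1}^b\log(1+a/j).$$

In the coordinates of Section 2.1, positive roots are functionals $\lambda\mapsto\lambda_i-\lambda_j$ with $i<j$. They satisfy $(j-i)/2\le\langle\rho,\alpha\rangle\le j-i+1$.

For $\mathrm{SU}(N)$, let $I$ be the set of all pairs $i<j$. For the other groups, impose also $i+j\le N$. Distinct pairs in $I$ give distinct roots. For dominant $\lambda$ and $\mu$, Weyl's formula gives
$$\frac{d_{\lambda+\mu}}{d_\lambda}\ge\prod_{(i,j)\in I}\Big(1+\frac{\mu_i-\mu_j}{\lambda_i-\lambda_j+j-i+1}\Big).\tag{12}$$
Recall also that $V_{\lambda+\mu}\subset V_\lambda\otimes V_\mu$.

A *column* of height $b\le N/2$ is the weight $e_1+\dots+e_b$ or, for $\mathrm{SU}(N)$, its dual. Its representation lies in $\Lambda^bW$ or in the conjugate.

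The *rows* of a weight $\mu$ with integer entries are its positive entries and, for $\mathrm{SU}(N)$, the moduli of its negative entries. The representation $V_\mu$ lies in the product of the corresponding symmetric powers of $W$ and $\overline W$.

**Lemma 6.** *Suppose $|\lambda_i|\le L$ for all $i$, where $2L$ is an integer.*

*(a) If $\mu$ is a column of height $b$, then*
$$\log(d_{\lambda+\mu}/d_\lambda)\ge\log\dim\Lambda^bW-2s(b,2L+2).$$

*(b) Suppose $\mu$ has integer entries and $\mu_i=0$ for $d<i\le N-d$, where $d\le N/4$. Then*
$$\log(d_{\lambda+\mu}/d_\lambda)\ge\sum_{\text{rows }a}\Big[\log\dim\mathrm{Sym}^aW-s(a,2d)-s(\min(a,N),2L)\Big].$$

*Proof.* (a) Put $M=2L+2$. By telescoping,
$$\prod_{i\le b<j}\Big(1+\frac1{j-i+M}\Big)=\binom{N+M}b\Big/\binom{b+M}b.$$
For $\mathrm{SU}(N)$ this proves the claim.

For the other groups, consider the square $i\le b$, $j>N-b$. Only its pairs with $i+j\le N$ occur in (12), but they have $\mu_i-\mu_j=2$. Use $1+2/x\ge(1+1/(x+1))^2$ and reflect in the antidiagonal. This recovers every factor of the square except those with $i+j=N+1$. The missing product is at most $\prod_{k\le b}(1+1/k)=b+1\le e^{s(b,M)}$.

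(b) For each row $a$, use only the pairs whose other index lies in $(d,N-d]$. They contribute at least
$$\prod_{j=d+1}^{N-d}\Big(1+\frac a{j+2L}\Big).$$
Extending the range to $1\le j\le N$ adds $2d$ factors, whose product is at most $e^{s(a,2d)}$. The extended product equals both
$$\binom{a+N+2L}a\Big/\binom{a+2L}a\qquad\text{and}\qquad\binom{a+N+2L}N\Big/\binom{N+2L}N.$$
Both numerators are at least $\dim\mathrm{Sym}^aW$. ∎

We need two further estimates. First, if $D=o(N)$ and $F_b$ is elementary of size $t$, then, uniformly in $t$,
$$s(t,D)\le D+o(\log\dim F_b).\tag{13}$$
Indeed, $s(t,D)\le D+D\log(1+t/D)$, while $\log\dim F_b\ge s(t,\lfloor N/2\rfloor)$. In the latter sum, each full range $2^kD<j\le2^{k+1}D$ contributes at least $\frac D2\log(1+t/D)$. The number of these ranges tends to infinity.

Second, let $\lambda_1^*\ge\lambda_2^*\ge\cdots$ be the numbers $|\lambda_i|$ in decreasing order, and put $u_i=\log(1+\lambda_i^*/N)$. Then
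$$\log n\ge cN\sum_iu_i.\tag{14}$$
To see this, apply (12) starting from the zero weight. Keep the pairs with $i\le N/4$ and $N/2<j\le3N/4$, and use monotonicity. For $\mathrm{SU}(N)$, the mirror pairs account for the negative entries.

Along a subsequence, either $\log n=o(N^2)$ or $\log n\ge cN^2$.

### A.2 The case $\log n=o(N^2)$

Take $U$ trivial. If $\lambda$ is half-integral, subtract the spinor weight and include a spinor factor. Call the remaining weight $\lambda'$.

Let $d$ be the largest integer with $\lambda'_d\ge d$ or $\lambda'_{N+1-d}\le-d$, taking $d=0$ if $\lambda'=0$. By (14), $d^2=O(\log n)$, so $d=o(N)$.

Truncate the entries of $\lambda'$ to $[-d,d]$. The result is a sum of at most $2d$ columns, of which at least $d$ have height at least $d$. The part removed has at most $2d$ rows and vanishes for $d<i\le N-d$.

Let $F$ be the product of the corresponding elementary factors. Then $V_\lambda\subset F$ and $l\le4d+1$. If $d\geq1$, we also have
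$$\log\dim F\ge d^2\log(N/d).\tag{15}$$

Add the columns one at a time, and then add the rows. By Lemma 6, a factor of size $t$ loses at most $2s(t,2d+3)$ in logarithmic dimension. By (13) and (15), the total loss is
$$O(d^2)+o(\log\dim F)=o(\log\dim F).$$
This proves property 1.

If $d\to\infty$, property 2 follows from (15). Otherwise pass to a subsequence on which $d$ is bounded. Since $r\to\infty$, there is then a spinor factor or a factor whose size tends to infinity. In both cases $\log N=o(\log n)$, so property 2 holds again. Property 3 is trivial.

### A.3 The case $\log n\ge cN^2$

By (14), the monotone functions
$$w_n(x)=\frac N{\log n}\sum_{i\le xN}u_i$$
are uniformly bounded. Pass to a subsequence along which they converge to $w(x)$ at every rational $x>0$. Choose $x_n\to0$ so slowly that $x_nN\to\infty$ and that both $w_n(x_n)$ and $w_n(x_n/2)$ tend to $w(0^+)$.

Put $d=\lfloor x_nN\rfloor$ and $L=\lambda_d^*$. Since the $u_i$ decrease,
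$$dNu_d=o(\log n).\tag{16}$$

Let $\lambda^0$ be $\lambda$ with its entries truncated to $[-L,L]$, and put $U=V_{\lambda^0}$. Take the $F_b$ to be the symmetric powers given by the rows of $\lambda-\lambda^0$. There are at most $2d$ of them, which gives property 2.

We have $s(N,2L)\le N(u_d+2)$. By Lemma 6(b), (13) and (16),
$$\log\dim F-\log d_\lambda\le2dN(u_d+2)+4d^2+o(\log\dim F)=o(\log\dim F).$$
This proves property 1.

For property 3, let $q=2k$ and suppose $V_\mu\subset U^{\otimes k}$. In the unitary case we work with $\mathrm U(N)$. The weight $\mu$ is a sum of $k$ elements of the coadjoint orbit of $\lambda^0$ [26]. In the defining representation, these are Hermitian matrices with spectrum $\lambda^0$. Weyl's inequality for singular values gives
$$\mu_i^*\le k\,(\lambda^0)^*_{\lceil i/k\rceil}.\tag{17}$$

Weyl's dimension formula and $\sum_{i<j}\log\frac N{j-i}\le N^2$ give
$$\log d_\mu\le\sum_{i<j}\log\Big(1+\frac{2(|\mu_i|+|\mu_j|)}{j-i}\Big)\le CN^2+N\sum_i\log\Big(1+\frac{|\mu_i|}N\Big).$$
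By (17), this is at most
$$Y:=C'N^2\log(2k)+kN\sum_{i\le\lceil N/k\rceil}\min(u_i,u_d),$$
with $C'$ absolute. The entries of $\mu$ lie in $\frac12\mathbb Z$, so (17) also leaves at most $e^Y$ possibilities for $\mu$. The sum in (3) is therefore at most $e^{3Y}$.

Using (16), we conclude that
$$\limsup\frac{\log\dim U-\log\|\chi\|_{2k}}{\log n}\le\frac{3C'\log(2k)}{2ck}+\frac32\big(w(2/k)-w(0^+)\big).$$
The right side tends to zero as $k\to\infty$. This proves property 3.

In both cases we found $\log N=o(\log n)$. Finally, $r\le N\lambda_1^*$ and (14) give $\log r\le2\log N+u_1=o(\log n)$. ∎
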